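\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}
\title{On the mixing time of the Burnside process on P\'olya trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A P\'olya tree together with one of its automorphisms is a Cayley tree of fixed points carrying small forests. Resampling the automorphism and the tree in turn gives the Burnside process, which Bartholdi and Diaconis recently proposed for generating uniform P\'olya trees. They found it very fast in experiments and left its rate of convergence open.

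We prove, first, that the process mixes in $O(\log n)$ steps from every initial tree of size $n$ with a linear number of vertex orbits. Second, we find the sharp time for initial trees whose symmetric parts have bounded moments, a class containing the path. From each of them $(1+o(1))\log n/(2\log(1/\theta))$ steps suffice, and for some of them this many are needed. Here $\theta\in(0,1)$ is a limiting maximal correlation between a random P\'olya tree and the cycle counts of a random automorphism.
\end{abstract}

\maketitle

\section{Introduction}
We begin with the decomposition of P\'olya trees by automorphisms. Then we describe the Markov chain that it generates and what is known about such chains.

\subsection{P\'olya trees and their automorphisms}
A \emph{P\'olya tree} is an isomorphism class of rooted trees. If $t_n$ counts those with $n$ vertices, then $T(z)=\sum_n t_nz^n$ satisfies $T(z)=z\exp(\sum_{i\ge1}T(z^i)/i)$. Otter \cite{Ot} showed that $T(\rho)=1$ at the radius of convergence $\rho\approx0.338$ and that $t_n\sim\mathrm{const}\cdot\rho^{-n}n^{-3/2}$.

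Panagiotou and Stufler \cite{PS} obtained the scaling limit of these trees by studying the fixed points of a random automorphism. Gittenberger, Jin and Wallner \cite{GJW} analyzed this decomposition through the identity
\begin{equation}\label{E:comp}
T(z)=\sum_{k\ge1}\frac{k^{k-1}}{k!}\,(zD(z))^k,\qquad D(z)=\exp\Big(\sum_{i\ge2}\frac{T(z^i)}{i}\Big).
\end{equation}
The $k$ fixed points form a Cayley tree. Each of them carries a \emph{$D$-forest}, that is, a forest with a fixed point free automorphism. The series $D(z)$ is analytic for $|z|<\sqrt\rho$, and $\rho D(\rho)=e^{-1}$.

\subsection{The Burnside process}
The decomposition can be run as a dynamics. Given a tree, choose a uniform automorphism. Then choose a uniform tree that is invariant under this permutation, and repeat. A path becomes a Cayley tree in the first step, and in the long run one obtains a uniform P\'olya tree. We ask how many steps this takes.

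The chain is an instance of Jerrum's Burnside process \cite{Je}, which is defined for every finite group action and can be exponentially slow \cite{GJ}. Rates of convergence are known for some actions on words \cite{Di,DZ}, and for set partitions and Catalan structures \cite{Pa,FP}. Bartholdi and Diaconis \cite{BD} found a product formula for the number of trees fixed by a permutation and used it to implement the process for P\'olya trees. In their experiments very few steps seem to suffice even for huge trees. We know of no earlier bound on the convergence time. Exact samplers of other kinds exist, and Stufler \cite{St} recently gave one that runs in linear time. Our subject is the Markov chain itself.

\subsection{Outline of the paper}
Section~\ref{S:basic} contains the definitions and the main results. In Section~\ref{S:fixed} we study a uniform tree fixed by a given permutation. Section~\ref{S:global} shows that the process comes close to equilibrium. In Section~\ref{S:linear} we linearize it there and identify the spectral radius. Section~\ref{S:proofs} completes the proofs, and Section~\ref{S:last} lists what remains open.

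The plan of following a drift down to the scale $\sqrt n$ and then coupling by a local limit theorem comes from the mean-field Swendsen--Wang dynamics \cite{LNNP}. Here the drift has infinitely many coordinates and no closed form. We control it by reversibility and by the fragmentation of long cycles.

\section{Basic structures and main results}\label{S:basic}
The \emph{branch} at a vertex consists of the vertex and its descendants. For a non-root vertex $u$, let $m(u)$ be the number of children of the parent of $u$ whose branch is isomorphic to that of $u$. The union of these $m(u)$ branches is the \emph{class} of $u$. A \emph{core vertex} is a vertex fixed by all automorphisms.

\begin{definition}
The \emph{zones} of a tree $T$ are its core vertices, taken as singletons, and the classes of at least two branches that are attached to a core vertex. We put $W_p(T)=\sum_Z|Z|^p$, summing over all zones. A sequence of trees, one of each size $n$, is \emph{regular} if $W_p=O(n)$ for every $p$.
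\end{definition}

The zones partition the vertices, and $\Aut(T)$ is the direct product of their automorphism groups. By the Cauchy--Schwarz inequality a regular sequence has $\Omega(n)$ zones, hence $\Omega(n)$ vertex orbits.

\begin{example}
Paths rooted at an end are regular. Two paths of length $(n-1)/2$ hanging from the root give a tree that is not regular but has $(n+1)/2$ orbits. The star has two orbits. \hfill$\diamondsuit$
\end{example}

A \emph{type} is a sequence $\lambda=(\lambda_d)_{d\ge1}$, where $\lambda_d$ is the number of $d$-cycles of a permutation. We write
\[
k=\lambda_1,\quad N_d=d\lambda_d,\quad M_p(\lambda)=\sum_{d\ge1}d^p\lambda_d,\quad \|v\|_p=\sum_{d\ge2}d^p|v_d|,\quad \langle g,v\rangle=\sum_{d\ge2}g_dv_d .
\]
The last two expressions ignore fixed points, whose number is determined by the size. The space of sequences $(v_d)_{d\ge2}$ with $\|v\|_p<\infty$ is denoted by $V_p$, and $e_d$ is the $d$-th unit vector.

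\begin{definition}
In the \emph{Burnside process} $T_0,\Lambda_0,T_1,\Lambda_1,\dots$, we let $\Lambda_t$ be the type of a uniform automorphism of $T_t$. The tree $T_{t+1}$ is the isomorphism class of a uniform rooted labelled tree that is invariant under a permutation of type $\Lambda_t$.
\end{definition}

Prescribing the label of the root, as in \cite{BD}, gives the same process on P\'olya trees. Let $T$ be a uniform P\'olya tree of size $n$, let $\Lambda$ be the type of a uniform automorphism of $T$, and let $\pi$ be the law of $\Lambda$. Every P\'olya tree arises from exactly $n!$ pairs of a labelled tree and an automorphism. Hence the process alternates between the two conditional laws of $(T,\Lambda)$, and
\begin{equation}\label{E:bayes}
\PR(T_{t+1}=T\mid\Lambda_t=\lambda)=\frac{\PR(\Lambda=\lambda\mid T)}{t_n\pi(\lambda)} .
\end{equation}
The transition matrix of $(T_t)$ is therefore symmetric. The kernel $K$ of $(\Lambda_t)$ is self-adjoint on $L^2(\pi)$, and $(f,Kf)=\E|\E[f(\Lambda)\mid T]|^2\ge0$.

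Let $\operatorname{dist}_n(t)$ be the total variation distance between the law of $T_t$ and the uniform law. Our first main result is the following.

\begin{theorem}\label{T:1}
There is an absolute constant $C_0$ with the following property. If $\kappa_0>0$ is fixed and the initial tree has at least $\kappa_0n$ vertex orbits, then $\operatorname{dist}_n(\lceil C_0\log n\rceil)\to0$ as $n\to\infty$.
\end{theorem}

For the second result we define
\begin{equation}\label{E:theta}
\theta=\sup_{g}\ \limsup_{n\to\infty}\frac{\Var\,\E[\langle g,\Lambda\rangle\mid T]}{\Var\,\langle g,\Lambda\rangle},
\end{equation}
where $g$ runs over the nonzero real sequences $(g_d)_{d\ge2}$ of finite support.

\begin{theorem}\label{T:2}
We have $0<\theta<1$. Let $t^*=\log n/(2\log(1/\theta))$ and $0<\eps<1$.
\begin{enumerate}
\item[(a)] For every regular sequence of initial trees, $\operatorname{dist}_n(\lceil(1+\eps)t^*\rceil)\to0$.
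\item[(b)] For some regular sequence of initial trees, $\operatorname{dist}_n(\lfloor(1-\eps)t^*\rfloor)\to1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus there is a cutoff at $t^*$ for the worst regular start, and the order $\log n$ in Theorem~\ref{T:1} is optimal. Initial trees with $o(n)$ orbits, such as the star, are not covered. For the maximum over all initial trees we obtain only the lower bound.
\end{remark}

Throughout, $C$ and $\gamma$ are positive constants that may change from line to line. They may depend on the parameters fixed before them, but not on $n$. We close this section with two lemmas on random automorphisms.

\begin{lemma}\label{L:aut}
Let $\sigma$ be a uniform automorphism of a given tree $T$ of size $n$. Let $\lambda$ be its type and $\ell(v)$ the length of the cycle through $v$.
\begin{enumerate}
\item[(a)] The length $\ell(v)$ is distributed as $\prod_uU_u$, where $u$ runs over the non-root vertices on the path from the root to $v$, and the $U_u$ are independent and uniform on $\{1,\dots,m(u)\}$.
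\item[(b)] For $p\ge2$ we have $\E M_p(\lambda)\le0.6\,W_p(T)+Cn$.
\item[(c)] For every $\eta>0$ there is $L$ such that $\PR(N_e>\eta n\text{ for some }e>L)\le4W_2(T)/(\eta n)^2$. If $T$ has at least $2\kappa n$ orbits, then $\PR(k<\kappa n)\le W_2(T)/(\kappa n)^2$.
\item[(d)] If $T$ has at least $2\kappa n$ orbits and $0<\eps\le\kappa/2$, then with probability at least $\gamma(\eps,\kappa)>0$ we have $k\ge\kappa n$ and no cycle is longer than $\eps n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Reveal $\sigma$ level by level. If the parent of $u$ lies in a $j$-cycle, then $\sigma^j$ permutes the $m(u)$ branches of the class of $u$ uniformly. The cycle through a given point of a uniform permutation has uniform length.

(b) The orbit of $v$ has size $\prod m(u)$ and lies in the zone $Z$ of $v$. By (a), $\E\ell(v)=\prod\frac{m(u)+1}2\le\frac{|Z|+1}2$. Now sum $\E\ell(v)^{p-1}\le|Z|^{p-2}(|Z|+1)/2$ over $v$.

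(c) We claim that $\PR(\ell(v)=e)\to0$ as $e\to\infty$, uniformly in $T$ and $v$. Fix $m$. If some $m(u)\ge m$, the probability is at most $1/m$. Otherwise it vanishes unless at least $\log e/\log m$ of the $m(u)$ lie in $[2,m)$. Condition on which of these $u$ have $U_u\in\{1,2\}$ and on all other factors. Then $\log_2\ell(v)$ is a shifted binomial variable whose number of trials tends to infinity in probability. This proves the claim.

Hence $\E N_e\le\eta n/2$ for $e>L$. The zones are independent, so $\sum_e\Var N_e\le W_2(T)$. Also $\E k$ is the number of orbits. Chebyshev's inequality gives both bounds.

(d) Call a class \emph{heavy} if it has at least two branches and more than $\eps n$ vertices. Two such classes are disjoint or nested, and the inner one of a nested pair has at most half the size. So their number is bounded in terms of $\eps$.

Go down from the root. On a heavy class with $m\le1/\eps$ branches, require that $\sigma$ maps each branch to itself. On a heavy class with $m>1/\eps$ branches, require that no cycle of branches is longer than $\eps m$, and impose nothing inside it. This event has probability at least $\gamma(\eps)$, and on it no cycle is longer than $\eps n$. Fewer than $\eps n$ orbits have size above $1/\eps$. Each of the others still contains at least one fixed point on average. So the conditional mean of $k$ is at least $3\kappa n/2$, and $k\ge\kappa n$ has conditional probability at least $\kappa/2$.
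\end{proof}

\begin{lemma}\label{L:stat}
There are numbers $x_d^*>0$, decaying exponentially, with $\sum_d dx_d^*=1$ and the following property. Let $\bar\lambda$ be the type of size $n$ with $\bar\lambda_d=\lfloor nx_d^*\rfloor$ for $d\ge2$. Then $\E\|\Lambda-\bar\lambda\|_p^j=O(n^{j/2})$ for all $p$ and $j$.
\end{lemma}

\begin{proof}
Let $\zeta_1,\zeta_2,\dots$ be independent copies of the type $\zeta$ of one fixed point carrying a $D$-forest with the Boltzmann law of parameter $\rho$. Its size $|\zeta|$ has an exponential moment. By \eqref{E:comp}, $\Lambda$ is distributed as $\zeta_1+\dots+\zeta_k$ on the event $|\zeta_1|+\dots+|\zeta_k|=n$, weighted by $k^{k-1}e^{-k}/(k!\,t_n\rho^n)\le C(n/k)^{3/2}$. The range $k<\gamma n$ has exponentially small probability, and elsewhere the weight is bounded.

Put $x^*=\E\zeta/\E|\zeta|$. Then $\Lambda-nx^*=\sum_{i\le k}(\zeta_i-|\zeta_i|x^*)$ is a sum of centered terms. By the inequalities of Doob and Marcinkiewicz--Zygmund, the maximum over $k\le n$ of its $d$-th coordinate has $L^j$-norm at most $C\sqrt n\,e^{-\gamma d}$. Sum over $d$. The rounding error is $o(\sqrt n)$.
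\end{proof}

The number $x_1^*\approx0.822$ is the proportion of fixed points computed in \cite{GJW}.

\section{The trees fixed by a permutation}\label{S:fixed}
In this section $\sigma$ is a given permutation of type $\lambda$ and size $n$ with $k\ge1$, and $T$ is a uniform $\sigma$-invariant rooted tree. The length of a cycle $c$ is $|c|$. A cycle is \emph{moved} if $|c|>1$. We put $s_d=\sum_{e\mid d}N_e$ and $a_d=s_d-N_d$.

\subsection{The quotient tree}
The cycles of $\sigma$ form a rooted tree $Q$. Its root is a fixed point, and the length of the parent of $c$ divides $|c|$. Conversely, such a tree lifts to an invariant tree by choosing, for one point of each non-root cycle, a parent in the parent cycle. All lifts are isomorphic. So $Q$ determines $T$ up to isomorphism, and its probability is proportional to the product of the lengths of the parents of all cycles. Cycles of different lengths choose their parents independently. Every zone of $T$ is a union of cycles.

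We use the weighted form of Cayley's formula. Let $d\ge2$, and prescribe the parents of all but $r\ge1$ of the $d$-cycles without closing a circuit. Let $g$ be $a_d$ plus the total length of the $d$-cycles from which prescribed edges lead to a shorter cycle. Then
\begin{equation}\label{E:cayley}
\text{the choices of the remaining $r$ parents have total weight } g\,s_d^{\,r-1}.
\end{equation}
For $d=1$, a rooted forest with $r$ components lies in $k^{r-1}$ rooted trees. If it has $r+1$ components and a given one of size $g$ must contain the root, the number is $gk^{r-1}$. In particular we recover the formula of \cite{BD} for the number $I(\lambda)$ of invariant trees:
\begin{equation}\label{E:count}
I(\lambda)=k^{k-1}\prod_{d\ge2,\ \lambda_d>0}a_ds_d^{\lambda_d-1},\qquad t_n\pi(\lambda)=\frac{I(\lambda)}{\prod_dd^{\lambda_d}\lambda_d!}.
\end{equation}
Taking ratios in \eqref{E:cayley} gives our basic bounds. Given the parents of any set of cycles, every further cycle $c$ satisfies
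\begin{equation}\label{E:expose}
\PR(c\text{ has parent }w)\le\frac{|w|}{k},\qquad \PR(c\text{ has a moved parent})\le1-\frac kn .
\end{equation}

The tree $Q$ can also be built from independent variables. Order the cycles by increasing length and take the first fixed point as the root. For $d\ge2$, the first $d$-cycle picks one of the $a_d$ points in cycles whose length properly divides $d$. Every other $d$-cycle, for $d\ge1$, picks one of the $s_d$ points in cycles whose length divides $d$. The picks are uniform. If the point lies in an earlier cycle, that cycle is the parent. Otherwise the parent is the predecessor in the order. This is Aldous's random walk construction \cite{Al90}, applied to each length with the shorter cycles contracted to a root. It yields $Q$ up to a relabelling of the cycles of each length.

\subsection{The size of the zones}
Let $B_h(c)$ be the set of cycles within distance $h$ of $c$ in $Q$. Consider the zones that meet $B_1(c)$. Let $R(c)$ be the least $h$ such that they all lie in $B_h(c)$. Let $\nu(c)$ be the number of cycles in their union, and $Y(c)$ the number of its points outside $c$.

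\begin{lemma}\label{L:ball}
Let $k\ge\kappa n$ and $h\ge1$. For all cycles $c\ne c'$ and all $p$,
\[
\PR(c'\in B_h(c))\le(h+1)^2\frac{\gcd(|c|,|c'|)}k,\qquad \E|B_h(c)|^p\le Ch^{2p+1},\qquad \PR(R(c)\ge h)\le Ce^{-\gamma h}.
\]
\end{lemma}

\begin{proof}
For the first bound, fix the numbers of steps from $c$ and from $c'$ up to their last common ancestor $w$, and expose these edges one by one. The last edge must hit a prescribed cycle $w$, whose length divides $|c|$ and $|c'|$. Apply \eqref{E:expose}.

For the second bound, count $p$-tuples in $B_h(c)$. Fix the number $j\le h$ of ancestors of $c$ in the subtree spanned by $c$ and the tuple, and expose them. Then expose the ancestors of each entry until they hit the exposed set, which always has $O(h)$ elements. At most $n/|w|$ cycles have a length divisible by $|w|$. So by \eqref{E:expose} the expected number of cycles that hit a given $w$ at a given step is at most $1/\kappa$. Each entry thus contributes a factor $O(h^2)$.

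For the third bound, suppose that a zone meeting $B_1(c)$ consists of at least two branches of height $H$. It lies in $B_{2H+3}(c)$. If the root of one of its branches is moved, that branch contains an upward path of $H+1$ moved cycles. Otherwise consider a deepest path in a branch that does not contain $c$. We see that one of the following holds.
\begin{enumerate}
\item[(i)] An upward path of at least $H/2$ moved cycles starts in $B_{2H+3}(c)$.
\item[(ii)] There is a fixed point $u\in B_{2H+3}(c)$ whose branch avoids $c$, is isomorphic to the branch of a sibling, and contains fixed points at depth at least $H/2$.
\end{enumerate}
In case (i), either half of the path consists of ancestors of $c$, or half of it is exposed before the ancestral line of $c$ is hit. By \eqref{E:expose} and the count just made, (i) has probability at most $C(H+1)^2(1-\kappa)^{H/4}$.

In case (ii), fix $u$ and the sibling. Condition on the set of fixed points in the branch of $u$ and on all edges except those among these fixed points. They then form a uniform labelled tree rooted at $u$, which we reveal level by level. The sibling prescribes the size of every level of the branch. The number of moved points in the next level is already known, so the number of fixed points in it is prescribed.

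Suppose that the current level has $z$ fixed points and that $r$ remain. By Cayley's formula the next level has $1+\operatorname{Bin}(r-1,z/(r+z))$ of them. Every value other than $r$ has probability at most $2/3$. Indeed, the value $1$ has probability at most $(r/(r+1))^{r-1}$ with $r\ge2$, and a non-extreme value of a binomial law has probability at most $1/2$. The value $r$ occurs only at the last level. So (ii) has probability at most $(2/3)^{H/2-1}\E|B_{2H+5}(c)|^2$. Summing over $H\ge(h-3)/2$ completes the proof.
\end{proof}

We call $\lambda$ \emph{$(\kappa,\eta,L)$-flat} if $k\ge\kappa n$ and $N_e\le\eta n$ for all $e>L$. By $\Lambda'$ we denote the type of a uniform automorphism of $T$, so that $\Lambda'$ has law $K(\lambda,\cdot)$.

\begin{proposition}\label{P:drift}
Let $\kappa>0$ and $p\ge2$. If $k\ge\kappa n$, then for every cycle $c$,
\begin{equation}\label{E:mom}
\E\nu(c)^p\le C,\qquad \E Y(c)^p\le C\,M_{2p+1}(\lambda)/n,\qquad \E W_p(T)\le CM_p(\lambda).
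\end{equation}
Moreover, there is $\eta>0$ such that for every $L$ and every $(\kappa,\eta,L)$-flat $\lambda$,
\begin{equation}\label{E:drift}
\E M_p(\Lambda')\le\tfrac23M_p(\lambda)+Cn .
\end{equation}
\end{proposition}

\begin{proof}
The bound on $\nu(c)\le|B_{R(c)}(c)|$ follows from Lemma~\ref{L:ball} and the Cauchy--Schwarz inequality. The same lemma gives
\[
\E\sum_{c'\in B_h(c)\setminus\{c\}}|c'|^{2p}\le(h+1)^2M_{2p+1}(\lambda)/k .
\]
Split according to the value of $R(c)$, apply H\"older's inequality and use $M_{2p+1}\ge n$ to get the bound on $Y(c)$. Next, charge every zone to one of its longest cycles $c$. Its size is at most $\nu(c)|c|$, which proves the bound on $W_p$.

For \eqref{E:drift} it suffices by Lemma~\ref{L:aut}(b) to show $\E W_p(T)\le1.1M_p(\lambda)+Cn$. Choose $\eps$ so that $\E(1+\eps\nu(c))^p\le1.05$. Cycles with $|c|\le L/\eps$ are charged $O(n)$ in total. Let $d=|c|>L/\eps$. A zone charged to $c$ has size at most $(1+\eps\nu(c))d$, unless it contains another cycle with length in $(\eps d,d]$. The probability of this exception is at most
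\[
Ce^{-\gamma h}+(h+1)^2\sum_{\eps d<e\le d}\frac{N_e}{k}\cdot\frac{\gcd(d,e)}e .
\]
The terms with $\gcd(d,e)\le\eps'e$ add up to at most $\eps'/\kappa$. In the other terms $e=dj/i$ with $j<1/\eps'$ and $i<1/(\eps\eps')$. There are boundedly many of them, each at most $\eta/\kappa$. Choosing $h$, $\eps'$ and $\eta$ in this order, we make the exception so unlikely that it contributes at most $0.05$ to $\E\nu(c)^p$.
\end{proof}

\subsection{The branch at a typical cycle}
Consider a sequence of types of size $(1+o(1))n$ with $M_2=O(n)$ and $\lambda_d/n\to x_d$ for every $d$, where $x_1>0$. Put
\[
\beta_d=\frac{dx_d}{\sum_{e\mid d}ex_e},\qquad q_d=\exp\Big(-\sum_{m\ge1}\frac{\beta_{dm}}m\Big).
\]
Then $\beta_1=1$ and $\sum_d\beta_d\le1/x_1$. Let $P_e$ be the law of the Galton--Watson tree started from an individual of length $e$, in which an individual of length $d$ has independent $\operatorname{Poisson}(\beta_{dm}/m)$ numbers of children of length $dm$, for $m\ge1$.

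This tree is almost surely finite when $x_e>0$. Indeed, for $e\mid d$ we have $x_e\cdot e\beta_d/d=x_d\cdot ex_e/\sum_{f\mid d}fx_f$. Hence the mean size of generation $h$, summed over $e\ge2$ with weights $x_e$, is at most $(1-x_1)^h$. The individuals of length $1$ form a critical Poisson tree.

\begin{lemma}\label{L:fringe}
Let $F$ be a finite rooted tree of lengths whose root has length $e$. The number of cycles whose branch in $Q$ is isomorphic to $F$, divided by $n$, tends to $x_eP_e(F)$ in probability. For every $h$, the empirical law of the branch at the $h$-th ancestor of a cycle, with that cycle marked, converges in probability to a law on finite trees that depends only on $x$.
\end{lemma}

\begin{proof}
If $F$ uses a length $d$ with $x_d=0$, both sides are negligible. If $x_d>0$, then \eqref{E:count} gives $I(\lambda-e_d)/I(\lambda)\sim q_d/s_d$. A tree containing a given copy of $F$ as a proper branch consists of that copy, a tree on the other cycles, and a parent for the root of the copy. So the expected number of copies is asymptotic to
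\[
\frac{\lambda_eq_e}{|\Aut(F)|}\prod_{c\ne\text{root}}\frac{\lambda_{|c|}\,q_{|c|}\,|\text{parent of }c|}{s_{|c|}}\sim\lambda_eP_e(F).
\]
Distinct copies are disjoint, and the same computation shows that the second moment is asymptotic to the square of the first.

Since the Galton--Watson trees are finite, all but $\eps n$ cycles have a branch in a fixed finite list, with probability tending to one. By Lemma~\ref{L:ball} and the Cauchy--Schwarz inequality, the expected number of cycles within distance $h$ of the exceptions or of the root is at most $C_h\sqrt\eps\,n+o(n)$. The second assertion therefore follows from the first, as for the extended fringe trees of Aldous \cite{Al91}.
\end{proof}

\section{The approach to equilibrium}\label{S:global}
Here we show that the type comes within $\delta n$ of $\bar\lambda$. Both of the following lemmas rest on reversibility.

\begin{lemma}\label{L:orbits}
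For every $\kappa_0>0$ there is $\kappa>0$ with the following property. If $T_0$ has at least $\kappa_0n$ orbits, then with probability $1-o(1)$ all $T_t$ with $t\le\log^2n$ have at least $2\kappa n$ orbits.
\end{lemma}

\begin{proof}
A type has at most $\sqrt{2n}$ distinct lengths. Using $s_d\ge d\lambda_d$ and Stirling's formula in \eqref{E:count}, we get
\begin{equation}\label{E:pilow}
t_n\pi(\lambda)\ge\exp\Big(\sum_d\lambda_d-O(\sqrt n\log n)\Big).
\end{equation}
Every automorphism of $T_0$ has at least $\kappa_0n$ cycles. By \eqref{E:bayes}, no value of $T_1$ has probability above $e^{-\kappa_0n/2}$ for large $n$. The transition matrix is doubly stochastic, so this persists for all $t\ge1$.

A tree with $j$ orbits is determined by its tree of orbits and the orbit sizes. Hence there are at most $4^j\binom{n-1}{j-1}$ such trees. For small $\kappa$ the sum over $j<2\kappa n$ is below $e^{\kappa_0n/4}$.
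\end{proof}

\begin{lemma}\label{L:test}
Uniformly in $\lambda$, we have $\pi(\Lambda')\ge e^{-n^{2/3}}\pi(\lambda)$ with probability $1-o(1)$. Given $\kappa,C_1,\delta>0$, there is $\gamma>0$ such that $\pi(\Lambda')\ge e^{\gamma n}\pi(\lambda)$ with probability $1-o(1)$, uniformly over all $\lambda$ with
\[
k\ge\kappa n,\qquad M_2(\lambda)\le C_1n,\qquad \|\lambda-\bar\lambda\|_1\ge\delta n .
\]
\end{lemma}

\begin{proof}
There are $e^{O(\sqrt n)}$ types, and $K(\lambda,\lambda')\le\pi(\lambda')/\pi(\lambda)$. This proves the first claim.

For $d\ge2$, consider the fixed points of $\sigma$ whose branch in $T$ is a star with $d$ leaves. Let $X_d(T,\sigma)$ be the number of them whose leaves form one cycle, minus $(d-1)!$ times the number of them whose leaves are all fixed.

Suppose first that $\sigma$ is a uniform automorphism of a given $T$, and condition on its action on the non-leaves. Then $X_d$ is a sum of at most $n$ independent, centered and bounded terms. Hoeffding's inequality gives $\PR(|X_d|\ge\eps n\mid T)\le2e^{-2\gamma n}$ with $\gamma=\gamma(\eps,d)$.

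Now let $\sigma$ be given, of type $\lambda$, and let $T$ and $\Lambda'$ be as in Section~\ref{S:fixed}. The triple $(\sigma,T,\Lambda')$ is a stationary step conditioned on its initial type, so
\[
\pi(\lambda)\,\PR(|X_d|\ge\eps n,\ \Lambda'=\lambda')\le\frac1{t_n}\sum_T2e^{-2\gamma n}\,\PR(\Lambda=\lambda'\mid T)=2e^{-2\gamma n}\pi(\lambda').
\]
Summing over $\lambda'$, we obtain
\begin{equation}\label{E:gain}
\PR\big(|X_d|\ge\eps n,\ \pi(\Lambda')<e^{\gamma n}\pi(\lambda)\big)=o(1).
\end{equation}
If $\lambda/n\to x$, then by Lemma~\ref{L:fringe},
\begin{equation}\label{E:limX}
X_d/n\to x_1y_1(y_d-y_1^d)/d\quad\text{in probability, where }y_d=\beta_dq_d .
\end{equation}

We claim that at most one $x$ makes all these limits vanish. Put $y=y_1$. The equations read $\beta_d=y^d\exp(\sum_m\beta_{dm}/m)$. Iterating the right-hand side from zero counts P\'olya trees of increasing height. So $b_d=T(y^d)$ is a solution with $b_d\le\beta_d\le1$. The differences $u_d=\beta_d-b_d$ satisfy $u_d\le\beta_d\sum_mu_{dm}$. If $\sum_{d>J}\beta_d<1$, summing this inequality shows that $u_d=0$ for $d>J$. Since $\beta e^{-\beta}$ is injective on $[0,1]$, descending induction gives $u_d=0$ for all $d$. Then $T(y)=\beta_1=1$, so $y=\rho$. The values $\beta_d=T(\rho^d)$ determine all ratios $x_d/x_1$, and $\sum dx_d=1$ determines $x$.

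In equilibrium $X_d/n\to0$ and $\Lambda/n\to x^*$, so this unique solution is $x^*$. The limit points $x$ of the types in the lemma lie in a compact set that avoids $x^*$. Hence there are $J$ and $\eps$ such that for each of them some limit in \eqref{E:limX} with $d\le J$ has modulus at least $2\eps$. Now \eqref{E:gain} proves the second claim along every convergent subsequence, with one and the same $\gamma$.
\end{proof}

\begin{proposition}\label{P:entry}
Let $p\ge2$ and $\eps>0$, and let $T_0$ have at least $\kappa_0n$ orbits. Put $t_0=0$ if the initial trees are regular, and $t_0=\lceil3p\log n\rceil$ otherwise. There is $C_1$ such that for every $\delta>0$ there is $s$ with the following property. For large $n$, with probability at least $1-\eps$, some $t\le t_0+s$ satisfies
\[
M_p(\Lambda_t)\le C_1n\qquad\text{and}\qquad\|\Lambda_t-\bar\lambda\|_1\le\delta n .
\]
\end{proposition}

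\begin{proof}
Take $\kappa$ from Lemma~\ref{L:orbits}, and stop the process in the unlikely case that a tree has fewer than $2\kappa n$ orbits. Take $\eta$ from Proposition~\ref{P:drift} for the exponents $2$ and $p$, and then $L$ from Lemma~\ref{L:aut}(c). Flatness refers to these parameters.

Let $\eps'$ be small. By Lemma~\ref{L:aut}(d), within a bounded number of steps and with probability at least $1-\eps'$, we reach a type with $k\ge\kappa n$ and $M_2\le\eps'n^2$. Count time from there, and let $\tau$ be the first $t\ge1$ at which $\Lambda_t$ is not flat. By \eqref{E:mom} and \eqref{E:drift},
\[
\E[W_2(T_t);\tau\ge t]\le C(2/3)^t\eps'n^2+Cn,\qquad \E[M_p(\Lambda_t);\tau\ge t]\le(2/3)^{t-1}n^p+Cn,
\]
where $C$ does not depend on $\eps'$. The first bound and Lemma~\ref{L:aut}(c) give $\PR(\tau\le\log^2n)\le C\eps'+o(1)$. The second bound is $O(n)$ from time $t_0$ on, since $3\log(3/2)>1$. For regular initial trees the preliminary steps are not needed. Both expectations are then $O(n)$ from the start, and $\PR(\tau\le\log^2n)=o(1)$.

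Consider $s$ consecutive times from $t_0$ on. Choose $\eps'$ small and then $C_1$ large, independently of $s$. By Markov's inequality, with probability at least $1-\eps/2$, at least $s/2$ of these types have $k\ge\kappa n$ and $M_p\le C_1n$. By \eqref{E:pilow} we have $4^{-n}\le\pi\le1$. So Lemma~\ref{L:test} shows that, with probability $1-o(1)$, at most $2/\gamma$ of them are at distance at least $\delta n$ from $\bar\lambda$. Take $s>4/\gamma$.
\end{proof}

\section{The linearized process}\label{S:linear}
Fix an integer $p\ge3$ and put $\bar p=100p$. For $\delta\le1/4$, let $\G(\delta)$ be the set of types, of any size, with
\[
|\lambda_1-\bar\lambda_1|\le\delta n\qquad\text{and}\qquad\|\lambda-\bar\lambda\|_{\bar p}\le\delta n .
\]
These types have size comparable to $n$, and $k\ge n/2$ and $M_{\bar p}\le Cn$. So \eqref{E:mom} bounds all the moments used below. We write $\mu(\lambda)=\E\Lambda'$, regarded as a vector indexed by $d\ge2$.

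\subsection{Local changes}
Suppose that $Q'$ arises from $Q$ by changing the parents of some cycles and possibly adding one cycle. Call these cycles and their old and new parents \emph{touched}. Let $\mathcal D$ be the union of the zones of the touched cycles in both trees.

Then \emph{$\mathcal D$ is a union of zones in each tree, and outside $\mathcal D$ the two trees have the same zones.} Indeed, a zone with at least two branches and no touched cycle is still a family of isomorphic sibling branches in the other tree. So it lies in a zone of that tree. If the latter zone contains a touched cycle, both lie in $\mathcal D$. If not, the two zones coincide by symmetry. The same argument shows that a point outside $\mathcal D$ is a core vertex in both trees or in neither.

A \emph{$j$-fan} is a zone consisting of $j\ge2$ sibling leaves.

\begin{lemma}\label{L:var}
For $\lambda\in\G(1/4)$ we have
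\begin{equation}\label{E:noise}
\E\|\Lambda'-\mu(\lambda)\|_{p+1}\le\sum_{j\ge2}j^{p+1}\sqrt{\Var\Lambda'_j}\le C\sqrt n .
\end{equation}
For every $J$ there are $\delta,\gamma>0$ such that for $\lambda\in\G(\delta)$, with probability $1-O(1/n)$, the tree $T$ has at least $\gamma n$ $j$-fans for each $2\le j\le J$.
\end{lemma}

\begin{proof}
Let $G=\sum_Zf(Z)$, where $f$ depends only on the shape of the zone and $|f(Z)|\le|Z|\one_{|Z|\ge j}$. Build $Q$ from independent variables and resample the variable of one cycle $c$. This changes $G$ by at most $2|\mathcal D|\one_{|\mathcal D|\ge j}$.

In the old tree, the zones of $c$ and of its old parent have at most $|c|+Y(c)$ points. The new parent is independent of the old tree. It is the predecessor of $c$ or else a cycle $w$ with probability at most $|w|/k$. The two trees play symmetric roles. After summing over $c$, the bounds are invariant under relabelling, and \eqref{E:mom} gives $\sum_c\E|\mathcal D|^{2p+8}\le Cn$. The Efron--Stein inequality yields $\Var G\le Cnj^{-2p-6}$.

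This applies to $G=\E[\Lambda_j'\mid T]$. Also $\E\Var(\Lambda_j'\mid T)\le\E\sum_Z|Z|^2\one_{|Z|\ge j}\le Cnj^{-2p-6}$. Together these prove \eqref{E:noise}.

The variance bound also applies to the number of $j$-fans, so it remains to show that their mean number is linear. Let $\lambda/n\to x^*$. Count the fixed points whose children are $j$ fixed leaves and one more fixed point, and whose branch has height at least $h\ge2$. A critical Poisson tree reaches height $h$ with probability of order $1/h$. By Lemma~\ref{L:fringe} the mean count is at least $\gamma_jn/h$ for large $n$. Such a point $u$ carries a $j$-fan if it is a core vertex, and otherwise $R(u)\ge h$. By Lemma~\ref{L:ball} the latter happens for at most $Cne^{-\gamma h}$ points on average. Take $h$ large.
\end{proof}

The fans supply independent noise. For each $j$-fan, reveal whether its permutation is either the identity or a $j$-cycle. If there are $\gamma n$ fans, this holds for at least $m=\lfloor\gamma'n\rfloor$ of them, up to an exponentially small probability. Leave $m$ of these undecided for each $j\le J$, and reveal everything else. Then, in the coordinates $d\ge2$,
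\begin{equation}\label{E:smooth}
\Lambda'=X+\sum_{j=2}^JS_je_j,\qquad S_j\sim\operatorname{Bin}\Big(m,\frac{(j-1)!}{(j-1)!+1}\Big),
\end{equation}
where $X$ is known and the $S_j$ are independent. By the local limit theorem, the total variation distance between $S_j$ and $S_j+y$ is at most $C|y|/\sqrt n$. It is bounded away from $1$ when $|y|=O(\sqrt n)$.

\subsection{Adding a cycle}
\begin{lemma}\label{L:add}
Let $d\ge1$ and $2\le q\le p+1$, and let $\lambda$ and $\lambda+e_d$ lie in $\G(1/4)$. Put $\alpha(\lambda,d)=\mu(\lambda+e_d)-\mu(\lambda)$.
\begin{enumerate}
\item[(a)] We have $\|\alpha(\lambda,d)\|_q\le d^q/q+Cd^{q-1}$ and $\sum_{j\ge2}j^2\alpha(\lambda,d)_j\ge\gamma d^2-Cd$.
\item[(b)] If $d$ is fixed and $\lambda/n\to x^*$, then $\alpha(\lambda,d)$ converges in $V_q$ to a vector $\alpha_d$ that depends only on $d$.
\item[(c)] For every $J$ there is $\delta>0$ with the following property. If both types lie in $\G(\delta)$, then $K(\lambda,\cdot)$ and $K(\lambda+e_d,\cdot)$ have a coupling with a failure event of probability at most $C_Jd^q/\sqrt n$. Off this event the two outcomes agree in the coordinates $2,\dots,J$, and their difference $\Delta$ satisfies
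\[
\E[\|\Delta\|_q;\text{no failure}]\le d^q/q+Cd^{q-1},
\]
with $C$ independent of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The construction.} Start from the tree $Q$ for $\lambda$ and add a $d$-cycle $c^*$. Independently of $Q$ and of each other, the cycles $c$ with $d\mid|c|$ are \emph{captured} with probability $d/(s_{|c|}+d)$. Captured cycles become children of $c^*$. To find the parent $w$ of $c^*$, pick a uniform point among those in cycles of length dividing $d$ that do not lie in the branch of a captured cycle. If the root is captured, $c^*$ becomes the root instead. Call the result $Q^+$.

We compare the law of $Q^+$ with the true law for $\lambda+e_d$, one length at a time. Let $e>d$ be a multiple of $d$ with $\lambda_e>0$. Suppose that $r$ of the $e$-cycles are children of $c^*$, and let $\omega$ be the product of the parent lengths of the others. Summing over the old parents by \eqref{E:cayley}, we find that the construction produces this configuration with probability
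\[
\frac{\omega\,d^r\,g_e}{a_e(s_e+d)^{\lambda_e}},\qquad\text{whereas its true probability is}\qquad\frac{\omega\,d^r}{(a_e+d)(s_e+d)^{\lambda_e-1}} .
\]
Here $s_e-g_e$ is the total length of the $e$-cycles in the branches of the captured $e$-cycles.

For $e=d\ge2$, the choice of $w$ contributes a factor $|w|/g_d$, and we get exactly the true probability. For $e=d=1$, every rooted tree on the $k+1$ fixed points gets probability $(k+1)^{-k}$, which is exact too. So the density of $Q^+$ with respect to the true law is
\[
\psi=\prod_{e>d,\ d\mid e,\ \lambda_e>0}\frac{g_e}{s_e}\cdot\frac{1+d/a_e}{1+d/s_e}.
\]
The second factors lie between $1$ and $1+dN_e/k^2$. The points counted by $s_e-g_e$ are moved and lie in zones of children of $c^*$. Therefore
\begin{equation}\label{E:density}
1-Y(c^*)/k\le\psi\le1+Cd/n .
\end{equation}
By \eqref{E:mom}, the total variation distance between the two laws is $O(d/n)$, and $\|\psi-1\|_{L^2}=O(d/n)$. By the Cauchy--Schwarz inequality and \eqref{E:noise}, using $Q^+$ changes $\mu(\lambda+e_d)$ by only $O(d/\sqrt n)$ in $V_{p+1}$.

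\emph{The size of the change.} We claim that $Y=|\mathcal D|-d$ has bounded moments up to order $p+2$. The number of captured cycles is a sum of independent indicators with mean at most $\sum_{d\mid e}d\lambda_e/k\le C$.

Let $\mathcal E$ be the event that $d=1$ and more than half of the fixed points lie in branches of captured cycles. A Cayley tree has mean depth $O(\sqrt k)$, so $\PR(\mathcal E)=O(n^{-1/2})$. In both trees the largest zone has $L^{\bar p}$-norm $O(n^{1/\bar p})$. By H\"older's inequality, $\mathcal E$ contributes $o(1)$ to the moments of $Y$.

Off $\mathcal E$, consider first $Q$. A cycle $c$ is captured with probability at most $|c|/k$ and equals $w$ with probability at most $2|c|/k$. So \eqref{E:mom} bounds the moments of the zones of the captured cycles, of their parents and of $w$.

Now consider $Q^+$, to which \eqref{E:mom} applies by \eqref{E:density}. The zones of $c^*$ and its neighbours have $d+Y(c^*)$ points. Given $Q^+$, the old parents of the captured cycles form a weighted random completion as in \eqref{E:cayley}. Each of them is a given cycle $c$ with probability at most $2|c|/k$. So the moments of their zones are bounded as well, and H\"older's inequality proves the claim.

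\emph{Proof of (a).} Choose uniform automorphisms of the two trees that agree outside $\mathcal D$. Let $\ell$ and $\ell^+$ be their cycle lengths and $\Delta$ the difference of their types. Then
\[
\|\Delta\|_q\le\sum_{v\in c^*}\ell^+(v)^{q-1}+2Y(d+Y)^{q-1}.
\]
Let $d\ge2$, the case $d=1$ being trivial. A point $v\in c^*$ has $m(v)\ge d/|w|\ge d/Y$, and its orbit has at most $d+Y$ points. By Lemma~\ref{L:aut}(a), given the trees,
\[
\E\ell^+(v)^{q-1}\le(d+Y)^{q-1}\Big(\frac1q+\frac Yd\Big),\qquad \E\ell^+(v)\ge\frac d{2Y}.
\]
Hence $\E\|\Delta\|_q\le d^q/q+Cd^{q-1}$ and $\E\sum_{j\ge2}j^2\Delta_j\ge d^2/(2\E Y)-Cd$. This proves (a).

\emph{Proof of (b).} The lengths of the captured cycles converge in law to a finite Poisson process. Up to an event of probability $o(1)$, the captured cycles and $w$ are sampled independently of $Q$, uniformly within each length. By Lemma~\ref{L:fringe}, for fixed $h$ the marked branches at their $h$-th ancestors converge jointly in law to independent finite trees. With probability tending to one these branches are disjoint.

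By Lemma~\ref{L:ball} and the sampling bounds above, the roots of these branches are core vertices of both trees, except with a probability whose upper limit tends to $0$ as $h\to\infty$. If they are, then $\mathcal D$ lies in these branches and $c^*$, and the conditional mean of $\Delta$ is a function of the marked branches. The moments of $Y$ give uniform integrability. Letting $n\to\infty$ and then $h\to\infty$ proves (b).

\emph{Proof of (c).} By Lemma~\ref{L:var}, up to probability $O(d/n)$ there are linearly many $j$-fans outside $\mathcal D$ for every $j\le J$. Use the same undecided fans in both trees in \eqref{E:smooth}. Then $\Delta$ is known before the $S_j$ are chosen. We can recouple the $S_j$ so as to cancel $\Delta_2,\dots,\Delta_J$, and this fails with probability at most $C_J\|\Delta\|_q/\sqrt n$. Finally, passing from $Q^+$ to the true law fails with probability $O(d/n)$.
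\end{proof}

\subsection{The spectral radius}
Define a linear operator $A$ by $Ae_d=\alpha_d-d\alpha_1$ for $d\ge2$. Let $\lambda\in\G(\delta)$ have size $n$, and go from $\bar\lambda$ to $\lambda$ one cycle at a time, monotonically in each coordinate. Let $\bar\alpha_d$ be the average of $\alpha(\cdot,d)$ over the steps that concern $d$-cycles, with $\bar\alpha_d=\alpha_d$ if there are none. Put $A_\lambda e_d=\bar\alpha_d-d\bar\alpha_1$. Since $\lambda_1-\bar\lambda_1=-\sum_{d\ge2}d(\lambda_d-\bar\lambda_d)$, we have
\begin{equation}\label{E:lin}
\mu(\lambda)-\mu(\bar\lambda)=A_\lambda(\lambda-\bar\lambda).
\end{equation}
Lemma~\ref{L:add}(a) and (b) give, for $2\le q\le p$,
\begin{equation}\label{E:LY}
\|A_\lambda v\|_q\le\tfrac1q\|v\|_q+C\|v\|_{q-1},\qquad \|(A_\lambda-A)v\|_q\le\eps\|v\|_{q+1}.
\end{equation}
The second bound holds for any given $\eps$ if $\delta$ is small and $n$ is large. The first also holds for $A$. As $A$ does not depend on $p$, it does so for every $q\ge2$. Finally, $\E\mu(\Lambda)=\E\Lambda$, so \eqref{E:lin} and Lemma~\ref{L:stat} imply
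\begin{equation}\label{E:centre}
\|\mu(\bar\lambda)-\bar\lambda\|_p=O(\sqrt n).
\end{equation}

\begin{proposition}\label{P:spec}
We have $0<\theta<1$. For every integer $q>1/\theta$, the operator $A$ has spectral radius $\theta$ on $V_q$. Moreover, $\theta$ is an isolated eigenvalue of finite multiplicity, and the rest of the spectrum lies in a smaller disc.
\end{proposition}

\begin{proof}
Let $q\ge2$ and take $p>q$. By \eqref{E:LY}, $A$ is the sum of an operator of finite rank and one whose norm is arbitrarily close to $1/q$ or smaller. So its spectrum outside the closed disc of radius $1/q$ consists of isolated eigenvalues of finite multiplicity. These are also eigenvalues of the adjoint $A^*$.

For $g$ in the dual of $V_q$, put $f_g=\langle g,\Lambda-\E\Lambda\rangle/\sqrt n$. Lemma~\ref{L:stat} shows that $\|f_g\|_{L^2}\le C\|g\|$, and that truncating $g$ after $J$ coordinates changes $f_g$ by $O(1/J)$. The same lemma, \eqref{E:lin} and \eqref{E:LY} give
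\begin{equation}\label{E:almost}
Kf_g=f_{A^*g}+o(1)\qquad\text{in }L^2(\pi).
\end{equation}
If $g_j\ne0$, then each $j$-fan contributes a fixed positive amount to the conditional variance of $\langle g,\Lambda\rangle$ given $T$. So Lemma~\ref{L:var} yields, for $g\neq0$ and large $n$,
\begin{equation}\label{E:condvar}
\|f_g\|^2-(f_g,Kf_g)=\E\Var(f_g\mid T)\ge\gamma(g)>0 .
\end{equation}

Suppose that $A^*g=zg$ with $g\neq0$. By \eqref{E:almost} and \eqref{E:condvar}, $z$ is the limit of $(f_g,Kf_g)/\|f_g\|^2$. So $z$ is real and $0\le z<1$. We may take $g$ real, and truncating it shows that $z\le\theta$. Thus the spectral radius $r_q$ satisfies $r_q<1$ and $r_q\le\max(\theta,1/q)$.

Conversely, $K$ is positive semidefinite, so Jensen's inequality gives
\[
\Big(\frac{(f_g,Kf_g)}{\|f_g\|^2}\Big)^s\le\frac{(f_g,K^sf_g)}{\|f_g\|^2}\le C(g)\|A^{*s}\|+o(1)
\]
for every fixed $s$. Hence $\theta\le r_q<1$.

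If $\theta$ were $0$, then $Kf_g\to0$ for every $g$ of finite support. By \eqref{E:almost} and \eqref{E:condvar} this would force $A^*g=0$, so $A=0$. But Lemma~\ref{L:add}(a) shows that $Ae_d\ne0$ for large $d$. So $\theta>0$, and the remaining assertions follow.
\end{proof}

\section{The mixing time}\label{S:proofs}
From now on $p\ge5$ and $p-1>1/\theta$. We write $v_t=\Lambda_t-\bar\lambda$. While $\Lambda_t\in\G(1/4)$, the relations \eqref{E:noise}, \eqref{E:lin} and \eqref{E:centre} give
\begin{equation}\label{E:rec}
v_{t+1}=A_{\Lambda_t}v_t+\xi_t,\qquad \E[\|\xi_t\|_p\mid\Lambda_t]\le C\sqrt n .
\end{equation}

\begin{lemma}\label{L:contract}
Let $\theta<\vartheta<1$, let $\delta>0$ be sufficiently small, and let $\tau$ be the first time at which $\Lambda_t\notin\G(\delta)$. If the initial type satisfies $M_{2\bar p}(\Lambda_0)\le C_1n$, then for large $n$,
\[
\E[\|v_t\|_p;\tau\ge t]\le C(\vartheta^t\|v_0\|_p+\sqrt n),\qquad \PR(\tau\le\log^2n)\le C(\|v_0\|_p/n)^{1/2}+o(1).
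\]
\end{lemma}

\begin{proof}
We first bound products $A_s\cdots A_1$ of operators of the form $A_\lambda$ with $\lambda\in\G(\delta)$, in the manner of Keller and Liverani \cite{KL}. By \eqref{E:LY},
\[
\|A_s\cdots A_1v\|_p\le p^{-s}\|v\|_p+C\sum_{i<s}p^{-(s-1-i)}\|A_i\cdots A_1v\|_{p-1}.
\]
For fixed $s$, telescoping and \eqref{E:LY} show that $\|A_i\cdots A_1v-A^iv\|_{p-1}$ is an arbitrarily small multiple of $\|v\|_p$ when $\delta$ is small. The spectral radius of $A$ on $V_{p-1}$ is $\theta$, and $\theta>1/p$. Choosing $s$ large and then $\delta$ small, we get $\|A_s\cdots A_1\|\le\vartheta^s$ on $V_p$. So products of any length $t$ have norm at most $C\vartheta^t$. Iterating \eqref{E:rec} proves the first bound.

On $\G(\delta)$ we have $N_e\le Cn/e$, so these types are flat for every $\eta$ and a suitable $L$. By \eqref{E:drift}, $\E[\|v_t\|_{2\bar p};\tau\ge t]\le Cn$. Since $\|v\|_{\bar p}^2\le\|v\|_p\|v\|_{2\bar p}$, the inequalities of Markov and Cauchy--Schwarz give
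\[
\PR(\tau=t)\le C\big(\E[\|v_t\|_p;\tau\ge t]/n\big)^{1/2}.
\]
Summing over $t\le\log^2n$ proves the second bound.
\end{proof}

\subsection{Proof of Theorem~\ref{T:1} and Theorem~\ref{T:2}(a)}
The distance of $T_{t+1}$ from the uniform law is at most that of $\Lambda_t$ from $\pi$. So it suffices to couple $(\Lambda_t)$ with a stationary copy $(\tilde\Lambda_t)$. Fix $\vartheta\in(\theta,1)$, put $q=p-1$, and let $\eps>0$ be an error probability.

\emph{A contracting coupling.} Let two types of size $n$ lie in $\G(\delta)$, and suppose that their difference $v$ vanishes in the coordinates $2,\dots,J$. They are joined within $\G(2\delta)$ by $|v_d|$ single-cycle steps for each $d>J$ and by at most $\|v\|_1$ steps that concern fixed points. Glue the couplings of Lemma~\ref{L:add}(c) along this path. If $J$ is large and $\delta$ is small, the new difference $v'$ again vanishes in the coordinates $2,\dots,J$ unless a failure occurs, and
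\begin{equation}\label{E:couple}
\PR(\text{failure})\le C_J\frac{\|v\|_q}{\sqrt n},\qquad \E[\|v'\|_q;\text{no failure}]\le\frac2q\|v\|_q .
\end{equation}
Fix such a $J$, and a $\delta$ that is also small enough for Lemma~\ref{L:contract}.

\emph{Phase 1.} Apply Proposition~\ref{P:entry} with exponent $2\bar p$. After at most $t_0+O(1)$ steps, with probability at least $1-\eps$, we reach a type with $M_{2\bar p}\le C_1n$ and with $\|v\|_1/n$ as small as we wish. By the Cauchy--Schwarz inequality, $\|v\|_p/n$ is then as small as we wish too. Restart the clock there. By Lemmas~\ref{L:contract} and~\ref{L:stat}, with probability at least $1-\eps$ both chains stay in $\G(\delta)$ for the next $\log^2n$ steps. This concerns only the marginals, so it holds under every coupling used below.

\emph{Phase 2.} Run the chains independently for $t_1=\lceil\log n/(2\log(1/\vartheta))\rceil$ steps. Call a time \emph{favourable} if both chains are within $\|\cdot\|_p$-distance $H\sqrt n$ of $\bar\lambda$. By Lemmas~\ref{L:contract} and~\ref{L:stat} we can choose $H$ so that each time between $t_1$ and $\log^2n$ is favourable with probability at least $1-2\eps$.

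\emph{Phase 3.} Put $\eta=\eps/(2C_J)$. We claim that from a favourable time, with probability at least some $\gamma>0$, one step leads to a difference that vanishes in the coordinates $2,\dots,J$ and has $\|\cdot\|_q$-norm at most $\eta\sqrt n$.

For independent steps, \eqref{E:rec} bounds the expected $\|\cdot\|_p$-distance of the outcomes by $C(H+1)\sqrt n$. So there is $J'\ge J$ such that, with probability at least $9/10$, the coordinates beyond $J'$ contribute at most $\eta\sqrt n$ to the $\|\cdot\|_q$-distance. Write both outcomes as in \eqref{E:smooth}, with $J'$ in place of $J$ and with the same $m$. With probability at least $1/2$ this is possible, the bound beyond $J'$ holds, and $|X_j-\tilde X_j|\le H'\sqrt n$ for all $j\le J'$, where $H'$ is a large constant. The binomial variables can then be coupled so as to cancel these differences with probability bounded away from zero. This proves the claim.

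Try this coupling at each favourable time until it succeeds. Among $s$ consecutive times at least $s/2$ are favourable, with probability at least $1-4\eps$. Hence, with probability $1-O(\eps)$, we succeed within a bounded number of steps.

\emph{Phase 4.} Apply \eqref{E:couple} for $t_2=\lceil\log n/\log(q/2)\rceil$ steps. The total probability of failure is at most $C_J\eta\sum_i(2/q)^i\le\eps$. The expected norm of the final difference is at most $\eta/\sqrt n$. A nonzero difference has norm at least $1$, so the chains have met with probability $1-O(\eps)$.

The total time is at most $t_0+t_1+t_2+O(1)$, and only the last term depends on $\eps$. It follows that
\[
\operatorname{dist}_n(t_0+t_1+t_2+\lceil\log\log n\rceil)\to0 .
\]
Fixing $p$ and $\vartheta$ once and for all proves Theorem~\ref{T:1}. For regular initial trees $t_0=0$. Taking $\vartheta$ close to $\theta$ and $p$ large then proves Theorem~\ref{T:2}(a). The bounds on $\theta$ were shown in Proposition~\ref{P:spec}. \qed

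\subsection{Proof of Theorem~\ref{T:2}(b)}
Let $\Pi$ be the spectral projection of $A$ on $V_{p-1}$ for the eigenvalue $\theta$. Let $\eta>0$ be small, with $\theta-2\eta>1/p$. By Proposition~\ref{P:spec} there is an equivalent norm with $|v|=|\Pi v|+|v-\Pi v|$ such that
\[
|A\Pi v|\ge(\theta-\eta)|\Pi v|,\qquad |A(v-\Pi v)|\le(\theta-3\eta)|v-\Pi v| .
\]
Approximating an eigenvector, choose $u$ of finite support with $|u-\Pi u|<|\Pi u|$. For large $H$, consider the cone
\[
\mathcal C=\{v:\ |v-\Pi v|\le|\Pi v|,\ \ \|v\|_p\le H|\Pi v|\}.
\]
Let $v\in\mathcal C$ and $v'=A_\lambda v+\xi$, where $\lambda\in\G(\delta)$ and $\|\xi\|_p=o(|\Pi v|)$. If $\delta$ is small in terms of $H$ and $\eta$, then \eqref{E:LY} gives $|v'-Av|\le\eta|\Pi v|$. Therefore
\[
|\Pi v'|\ge(\theta-2\eta)|\Pi v|,\qquad |v'-\Pi v'|\le(\theta-2\eta)|\Pi v|,\qquad \|v'\|_p\le(H/p+C)|\Pi v| .
\]
Since $1/p<\theta-2\eta$, we have $v'\in\mathcal C$ if $H$ was chosen large enough.

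Start from the type $\Lambda_0$ of size $n$ with $v_0=\lfloor nu/\log n\rfloor$, rounded coordinatewise. Then $v_0\in\mathcal C$ for large $H$ and $n$. By Lemma~\ref{L:contract} and \eqref{E:rec}, with probability $1-o(1)$ we have $\Lambda_t\in\G(\delta)$ and $\|\xi_t\|_p\le n^{1/2+\eta}$ for all $t\le\log^2n$. On this event, induction gives $v_t\in\mathcal C$ and
\[
|\Pi v_t|\ge\gamma(\theta-2\eta)^t\frac n{\log n}\ge\frac{\gamma\,n^{1/2+2\eta}}{\log n}\qquad\text{for }\ t\le\frac{(1/2-2\eta)\log n}{\log(1/(\theta-2\eta))}.
\]
Under $\pi$ such a deviation has probability $o(1)$, by Lemma~\ref{L:stat}. For small $\eta$ this range of $t$ contains $\lfloor(1-\eps)t^*\rfloor+1$.

It remains to choose a deterministic initial tree. By \eqref{E:mom}, $\E W_j(T_1)\le C_jn$ for every $j$. So with probability at least $1/2$ we have $W_j(T_1)\le2^{j+1}C_jn$ for all $j\ge1$ at once. Some value of $T_1$ with this property still produces the deviation with conditional probability $1-o(1)$. These trees form a regular sequence. Since $\Lambda_t$ is sampled from $T_t$, the distance of $T_t$ from the uniform law tends to $1$ as well. \qed

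\section{Conclusion}\label{S:last}
We have shown that the Burnside process turns any tree with linearly many orbits into an almost uniform P\'olya tree in logarithmically many steps. For regular initial trees the sharp time is governed by the single constant $\theta$ of \eqref{E:theta}. Long cycles break up at a geometric rate, and the counts of short cycles then relax under the linear operator $A$ until they reach the scale of their equilibrium fluctuations.

Three questions remain. The first is whether $O(\log n)$ steps also suffice from trees with $o(n)$ orbits. The estimates of Section~\ref{S:fixed} need a positive proportion of fixed points and do not apply there. The second is whether the path itself attains the lower bound of Theorem~\ref{T:2}, since our proof constructs a different initial tree. The third is to compute $\theta$ numerically.

\end{document}
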